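\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\begin{titlepage}
\begin{center}
{\large Integrable $SU(N)$ vertex models with singular toroidal boundary conditions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\begin{abstract}
We extend the Bethe ansatz solution of the homogeneous $SU(N)$ vertex model to boundary matrices that are not invertible. For every such matrix and every length, the eigenvalues, their multiplicities and all common eigenvectors of the transfer matrices are obtained from shorter chains of lower rank. When zero is a semisimple eigenvalue of the twist, we construct a complete basis of generalized Bethe states. Away from the exceptional points of the shorter chains we find the whole Jordan form in that case, and the largest Jordan block of each eigenvalue in general. These results correct a conjecture of Ribeiro, Martins and Galleas for $N=2$. They also answer the two questions these authors left open, on arbitrary $N$ and on the collapse of the Bethe states at the singular manifold.
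\end{abstract}

\vspace{.15cm}
\centerline{PACS numbers: 05.50.+q, 02.30.Ik}
\vspace{.1cm}
\centerline{Keywords: Bethe Ansatz, Lattice Models, Jordan Blocks}
\vspace{.15cm}
\end{titlepage}

\section{Introduction}

A solvable vertex model on a cylinder remains solvable when a symmetry of its $R$-matrix is inserted along a seam \cite{VE}. The isotropic $SU(N)$ model \cite{SU,KR} admits any complex $N\times N$ matrix $G$ in this role. Its transfer matrices on $L$ sites,
\begin{equation}
T_L(\lambda;G)=\Tr_{\A}\left[G_{\A}\,\cL_{\A L}(\lambda)\cdots\cL_{\A 1}(\lambda)\right],
\qquad \cL_{\A i}(\lambda)=\lambda+P_{\A i},
\label{T}
\end{equation}
commute for different values of $\lambda$. Here $P_{\A i}$ exchanges the auxiliary space $\A=\C^N$ with site $i$. We omit the argument $G$ when possible and set $T_0=\Tr G$.

Since these operators need not be diagonalizable, some terminology is useful. The space $(\C^N)^{\otimes L}$ is a direct sum of \emph{root spaces}. On each of them $T_L(\lambda)-t(\lambda)$ is nilpotent for one polynomial $t(\lambda)$, called the eigenvalue. An \emph{eigenstate} is an eigenvector common to all values of $\lambda$. An eigenvalue is \emph{semisimple} if its root space consists of eigenstates, and \emph{simple} if this space is a line.

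Ribeiro, Martins and Galleas \cite{RMG} solved the model (\ref{T}) by the algebraic Bethe ansatz for non-diagonal $G$, under the assumption $\det G\neq0$. For $N=2$ and $\det G=0$ they found $L+1$ product eigenstates, and conjectured that each eigenvalue carries a single Jordan block. They left open the extension to arbitrary $N$, and the identification of the Bethe states that collapse onto the product states.

The non-singular problem is now well understood. Completeness, in terms of Wronskian equations, is proved for $G=1$ and for twists with distinct non-zero eigenvalues \cite{MTV,CLV}. Separation of variables covers non-derogatory twists \cite{MN}, including singular ones for $N=3$ \cite{MNV}, but it relies on generic inhomogeneities. Generalized eigenvectors for an invertible $2\times2$ Jordan twist were studied recently in \cite{NG,KU}.

Singular twists also arise as limits. The limiting commutative subalgebras of the Yangian are described in \cite{IR}, and the limit in which all ratios of twist eigenvalues degenerate gives the cohomology of flag varieties \cite{GRTV}. For Jordan blocks, the closest work is that of Young and Zegers \cite{YZ}. They showed that Gaussian binomials count the blocks of the Cartan currents of $U_q(\widehat{sl}_2)$ on standard modules, using Schur polynomials and coincident limits of the inhomogeneities. Related blocks occur in integrable circuits \cite{CHL} and in the eclectic spin chain \cite{AS,ACS}. To our knowledge, neither the generalized eigenvectors nor the Jordan form of the homogeneous model (\ref{T}) has been found for a general singular twist. The new feature for rank greater than one is that an interacting Bethe problem survives next to the nilpotent part.

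Our aim is to remove the assumption $\det G\neq0$. We write
\begin{equation}
\C^N=W\oplus Z,\qquad G=G'\oplus K,\qquad r=\dim W,
\label{split}
\end{equation}
with $G'$ invertible and $K$ nilpotent. Throughout, $k$ and $m$ are non-negative integers with $k+m=L$. We prove the following.

(i) For every $G$ the eigenvalues are $\lambda^k\Lambda(\lambda)$, where $\Lambda$ is an eigenvalue of the $SU(r)$ chain of length $m$ with twist $G'$. The multiplicities are given by Eq.~(\ref{char}) and all eigenstates by Eq.~(\ref{states}). Each eigenvalue has only one eigenstate if and only if $G$ is non-derogatory.

(ii) For every $G$ with $K=0$, the states (\ref{Psi}) form a basis of the Hilbert space. In this basis $T_L(\lambda)$ is given by the shorter chains with nilpotent inhomogeneities, Eq.~(\ref{action}).

(iii) Suppose that $\Lambda$ is semisimple for the chain twisted by the diagonalizable part of $G'$, which is generically true. Then Eq.~(\ref{jordan}) gives all Jordan blocks when $K=0$, and Eq.~(\ref{largest}) gives the largest one for any $K$.

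(iv) Under the same condition, scaling some eigenvalues of the twist to zero with a factor $\epsilon$ makes the levels merge according to the $\epsilon^{1/L}$ law (\ref{puiseux}). The eigenstates collapse onto those in (i).

Section 2 introduces the method for $N=2$, where the conjecture of \cite{RMG} turns out to fail for $L\geq4$. Statements (i) and (ii) are derived in section 3, and (iii) and (iv) in section 4. Section 5 contains our conclusions and the cases that remain open. Two auxiliary facts and an explicit example are collected in Appendices A, B and C.

\section{Singular twists for Heisenberg model}

We begin with some identities valid for any $N$. Expanding the product in (\ref{T}) and following each vector through the permutators gives
\begin{equation}
T_L(\lambda)=\lambda^L\Tr G+\sum_{\emptyset\neq J\subset\{1,\dots,L\}}\lambda^{L-|J|}\,U_J .
\label{expand}
\end{equation}
For $J=\{j_1<\dots<j_p\}$, the operator $U_J$ acts on $v_1\otimes\dots\otimes v_L$ by moving $v_{j_c}$ to site $j_{c+1}$ for $c<p$ and placing $Gv_{j_p}$ on site $j_1$. In particular $T_L(0)$ is the twisted shift,
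\begin{equation}
T_L(0)\,v_1\otimes\dots\otimes v_L=Gv_L\otimes v_1\otimes\dots\otimes v_{L-1},
\qquad T_L(0)^L=G^{\otimes L}.
\label{shift}
\end{equation}
Its kernel is that of $G_L$, the matrix $G$ acting on the last site. Since $G_{\A}P_{\A L}=P_{\A L}G_L$, that site decouples on the kernel,
\begin{equation}
G_L\psi=0\quad\Longrightarrow\quad T_L(\lambda)\psi=\lambda\left[T_{L-1}(\lambda)\otimes1\right]\psi .
\label{peel}
\end{equation}
Finally, $T_L$ is linear in $G$, and conjugating $G$ by $M$ conjugates $T_L$ by $M^{\otimes L}$.

Now let $N=2$, $\det G=0$ and $g=\Tr G\neq0$, so that we may take $G=\mathrm{diag}(g,0)$. The traceless case is included in section 4. We call the first basis vector a particle and the second a vacancy. Let $F_k$ be the span of the states $\ket I$, where $I$ is the set of positions of $k$ vacancies, and define the height
\begin{equation}
h(I)=\sum_{i\in I}\Big(i-\frac{L+1}{2}\Big).
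\label{h0}
\end{equation}

A vacancy belonging to $J$ is either moved to the right or annihilated by $U_J$. The height is therefore preserved only if $J$ contains no vacancy. It increases by one when $J$ consists of a vacancy at some site $i$, a particle at $i+1$ and any set of other particles. With $a=\lambda+1$ and $b=\lambda$ we obtain
\begin{equation}
T_L(\lambda)\big|_{F_k}=g\,a^mb^k+g\,a^{m-1}b^{k-1}X_0+\dots
\label{T2}
\end{equation}
Here $X_0$ is the sum of all moves $i\to i+1$, $i<L$, of one vacancy to a site not in $I$. The dots stand for terms that raise the height by at least two.

Let us identify $\ket I$ with $e_{i_1}\wedge\dots\wedge e_{i_k}$, $i_1<\dots<i_k$, in the $k$-th exterior power of the spin $(L-1)/2$ representation of $sl_2$. Then $X_0$ is the raising operator and $h$ is the third component of the spin. This is the classical $sl_2$ structure on Young diagrams in a rectangle \cite{PR}. By Appendix A the omitted terms in (\ref{T2}) do not change the Jordan form. For $\lambda\neq0,-1$ the number $c_\ell$ of blocks of size $\ell$ is thus fixed by the character $\Tr q^h$,
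\begin{equation}
\sum_{\ell\geq1}c_\ell\,[\ell]=\frac{[L]!}{[k]!\,[m]!},
\qquad [\ell]=\frac{q^{\ell/2}-q^{-\ell/2}}{q^{1/2}-q^{-1/2}} .
\label{jordan2}
\end{equation}
This is the rational counterpart of the result of \cite{YZ}, written in the notation of \cite{ACS}. The largest block has size $km+1$, and it fills $F_k$ only if $\min(k,m)\leq1$. Hence the Jordan decomposition conjectured in \cite{RMG} is correct for $L\leq3$ and false for every $L\geq4$. Appendix C exhibits the first extra eigenvector.

The extra eigenvectors depend on $\lambda$. Indeed, for $k>0$ the eigenvalue vanishes at $\lambda=0$, so an eigenstate is annihilated by $G_L$ and (\ref{peel}) removes the last site. After $k$ such steps we find that the only eigenstate in $F_k$ has its vacancies on the last $k$ sites. These are the product states of \cite{RMG}, where the sites are listed in the opposite order.

\section{Eigenvalues and eigenvectors for $SU(N)$ model}

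We now allow any $N$ and any $G$. Vectors of the spaces $W$ and $Z$ in (\ref{split}) will be called particles and vacancies. We write $G'=S+n$, with $S$ diagonalizable, $n$ nilpotent and $[S,n]=0$, and work in a Jordan basis of $G$. On a block with basis $e_1,\dots,e_p$, on which $n$ or $K$ acts by $e_j\to e_{j+1}$, we introduce the weight $\omega(e_j)=j-(p+1)/2$.

The number $k$ of vacancies is conserved. Reading off the particles from left to right, then the set $I$, and then the vacancies from left to right, we identify the $k$-th sector with
\begin{equation}
W^{\otimes m}\otimes F_k\otimes Z^{\otimes k}.
\label{sector}
\end{equation}
This is the squeezed chain description familiar from the Hubbard model \cite{OS}. The appropriate generalization of the height (\ref{h0}) is
\begin{equation}
h(v_1\otimes\dots\otimes v_L)=h(I)+L\sum_{i\in I}\omega(v_i)+\sum_{i\notin I}\omega(v_i).
\label{h}
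\end{equation}

Under $U_J$, a vacancy at $j_c$ with $c<p$ raises $h$ by $j_{c+1}-j_c$. A vacancy at $j_p$ is acted upon by $K$, and it raises $h$ by $L-j_p+j_1$ unless it is annihilated. In both cases the increment is the distance around the ring to the next element of $J$. A particle at $j_p$ contributes $0$ through $S$ and $1$ through $n$. Consequently
\begin{equation}
T_L(\lambda)=T^{(0)}+T^{(1)}+T^{(2)}+\dots,\qquad
T^{(0)}=\lambda^k\,T_m(\lambda;S)\otimes1\otimes1,
\label{graded}
\end{equation}
where $T^{(j)}$ raises the height by $j$. This block triangular form gives the characteristic polynomial for every $G$,
\begin{equation}
\det\left[z-T_L(\lambda;G)\right]=\prod_{k=0}^{L}
\Big(\det\left[z-\lambda^kT_{L-k}(\lambda;S)\right]\Big)^{\binom Lk(N-r)^k}.
\label{char}
\end{equation}

The eigenvalues are therefore $t(\lambda)=\lambda^k\Lambda(\lambda)$, where $\Lambda$ belongs to the $SU(r)$ chain of length $m$ with the non-singular diagonal twist $S$. By (\ref{char}) applied to $G'$, the twists $S$ and $G'$ have the same eigenvalues. For $m\geq1$ we have $\Lambda(0)\neq0$ because of (\ref{shift}), so different sectors have no eigenvalue in common.

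We turn to the eigenstates. Let $\psi$ be one with eigenvalue $\lambda^k\Lambda(\lambda)$. Applying (\ref{shift}) and (\ref{peel}) $k$ times, we find that $\psi$ lies in $(\C^N)^{\otimes m}\otimes(\ker G)^{\otimes k}$ and is an eigenstate of $T_m(\lambda)\otimes1$ with eigenvalue $\Lambda$. For $m\geq1$, Eq.~(\ref{shift}) then gives
\[
\psi=\Lambda(0)^{-mN}\left[(G^N)^{\otimes m}\otimes1\right]\psi ,
\]
and the image of $G^N$ is $W$. Conversely, (\ref{peel}) shows that kernel vectors can be appended to any eigenstate. The eigenstates with eigenvalue $\lambda^k\Lambda$ are thus exactly the linear combinations of
\begin{equation}
\Phi\otimes w_1\otimes\dots\otimes w_k,\qquad
T_m(\lambda;G')\Phi=\Lambda(\lambda)\Phi,\quad w_j\in\ker G,
\label{states}
\end{equation}
where $\Phi\in W^{\otimes m}$ occupies the first $m$ sites. For instance, if $\ker G$ is a line and the shorter chains are diagonalizable, there are $1+r+\dots+r^L$ independent eigenstates.

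From (\ref{states}) we can deduce the correct form of the conjecture of \cite{RMG}. Let us call the family $T_L(\lambda)$ non-derogatory if each eigenvalue has only one eigenstate up to scale. For a covector $\varphi$, the vectors annihilated by all $\varphi\,T_L(\lambda_1)\cdots T_L(\lambda_j)$, $j\geq0$, form the largest invariant subspace of $\ker\varphi$. This subspace is zero exactly when $\varphi$ vanishes on no eigenstate. Hence the family is non-derogatory if and only if, for some $\varphi$, those covectors span the dual space.

The last condition is open in $G$, and it is invariant under rescaling and conjugation of $G$. By (\ref{states}) it holds when $G$ is a single nilpotent Jordan block. Now any non-derogatory $G$ has a basis in which $Ge_j=e_{j+1}$ for $j<N$. In the basis $\epsilon^je_j$ the matrix $\epsilon G$ tends to the nilpotent block as $\epsilon\to0$, so the condition holds for $G$ as well. A degeneration of this kind was used for Gaudin algebras in \cite{FFR}. If instead $G$ has independent eigenvectors $v,v'$ with the same eigenvalue, then $v^{\otimes L}$ and $v'^{\otimes L}$ are degenerate eigenstates by (\ref{expand}). For every $L\geq1$ we conclude that
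\begin{equation}
\text{the family $T_L(\lambda;G)$ is non-derogatory}\iff\text{$G$ is non-derogatory}.
\label{nonder}
\end{equation}
In that case the existence of $\varphi$ also shows that every operator commuting with the family is a polynomial in the coefficients of $T_L(\lambda)$. For the untwisted chain a result of this type is given in \cite{MTV2}.

The eigenstates are far from spanning the Hilbert space, and we next construct the missing vectors. For the rest of this section we assume $K=0$, that is $Z=\ker G$. We introduce inhomogeneities
\[
\theta=(\theta_1,\dots,\theta_L)=(x_1,\dots,x_m,y_1,\dots,y_k)
\]
and denote by $T_L(\lambda|\theta)$ the matrix (\ref{T}) built from $\cL_{\A i}(\lambda-\theta_i)$. If $\sigma_i$ interchanges $\theta_i$ and $\theta_{i+1}$, the Yang--Baxter equation gives
\begin{equation}
T_L(\lambda|\theta)\left[1+(\theta_{i+1}-\theta_i)P_{i,i+1}\right]
=\left[1+(\theta_{i+1}-\theta_i)P_{i,i+1}\right]T_L(\lambda|\sigma_i\theta).
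\label{inter}
\end{equation}
On vector valued functions $\psi(\theta)$, multiplication by $T_L(\lambda|\theta)$ therefore commutes with the operators \cite{MTV}
\begin{equation}
(D_i\psi)(\theta)=P_{i,i+1}\,\psi(\sigma_i\theta)+(\partial_i\psi)(\theta),\qquad
(\partial_i\psi)(\theta)=\frac{\psi(\theta)-\psi(\sigma_i\theta)}{\theta_i-\theta_{i+1}} .
\end{equation}
Each $D_i$ preserves analyticity at $\theta=0$, lowers the order of vanishing there by at most one, and commutes with symmetric functions of $\theta$.

The input from the shorter chain is a set of $W^{\otimes m}$-valued functions $\Phi_1(x),\dots,\Phi_e(x)$. We require them to be analytic and linearly independent at $x=0$, and to satisfy
\begin{equation}
T_m(\lambda|x)\,\Phi_\alpha(x)=\sum_{\beta=1}^e\Lambda_{\beta\alpha}(\lambda|x)\,\Phi_\beta(x)
\label{frame}
\end{equation}
with coefficients symmetric in $x$. Two choices will be used.

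In the first choice $e=1$. A simple eigenvalue $\Lambda(\lambda)$ of $T_m(\lambda;G')$ and its eigenstate continue analytically to small $x$. The continued eigenvalue is the only one close to $\Lambda$, so it is symmetric by (\ref{inter}). If the eigenvalues $g_1,\dots,g_r$ of $G'$ are generic, every $\Lambda$ is simple by (\ref{nonder}) and Appendix B. This is the problem solved by the nested Bethe ansatz \cite{KR,RMG,MTV}, which gives
\begin{equation}
\Lambda(\lambda|x)=Q_0(\lambda)\sum_{c=1}^rg_c\,
\frac{Q_{c-1}(\lambda+1)\,Q_c(\lambda-1)}{Q_{c-1}(\lambda)\,Q_c(\lambda)} .
\label{BA}
\end{equation}
Here $Q_0=\prod_i(\lambda-x_i)$, $Q_r=1$, and the zeros of the other $Q_c$ are the Bethe roots. Our proofs do not depend on this explicit form.

In the second choice $e=r^m$, and no condition on $G'$ is needed. We use Lemmas 2.1 and 3.3 and Proposition 3.5 of \cite{MTV}. They state that the $W^{\otimes m}$-valued polynomials fixed by $D_1,\dots,D_{m-1}$ form a free module of rank $r^m$ over the symmetric polynomials, that this module is stable under the entries of the monodromy matrix, and that the values at $x=0$ of a basis of it form a basis of $W^{\otimes m}$. Any such basis satisfies (\ref{frame}).

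We also need the ring $H_k$ of polynomials symmetric in $x$ and in $y$ separately, modulo the ideal generated by the symmetric polynomials of $\theta$ without constant term. It is the cohomology ring of the Grassmannian of $k$-planes in $\C^L$, and the following facts are standard \cite{FU}. The ring is generated by the power sums of $y$. The $\binom Lk$ Schur polynomials $s_\nu(x)$, with $\nu$ having at most $m$ rows and $k$ columns, form a basis. By Poincar\'e duality, every non-zero ideal contains the top class $(x_1\cdots x_m)^k$. All terms of degree above $km$ vanish, so analytic functions with the same symmetry define elements of $H_k$ through their Taylor series.

Our generalized Bethe states are
\begin{equation}
\Psi[f,\alpha,w]=\cD_1\cD_2\cdots\cD_m\Big[f(x,y)\,\Phi_\alpha(x)\otimes w\Big]\Big|_{\theta=0},
\qquad \cD_c=D_{c+k-1}\cdots D_{c+1}D_c,
\label{Psi}
\end{equation}
with $f\in H_k$ and $w\in Z^{\otimes k}$. There are $km$ operators $D_i$ in this expression, so their properties show that it depends only on the class of $f$. We may move the transfer matrix through the $D_i$ and apply (\ref{peel}), where the factor $\lambda$ is now replaced by $\lambda-y_j$. The result is
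\begin{equation}
T_L(\lambda)\,\Psi[f,\alpha,w]=\sum_\beta\Psi[\hat t_{\beta\alpha}(\lambda)f,\beta,w],
\qquad \hat t_{\beta\alpha}(\lambda)=\Lambda_{\beta\alpha}(\lambda|x)\prod_{j=1}^k(\lambda-y_j).
\label{action}
\end{equation}

It remains to prove that $\Psi$ is injective on $H_k\otimes\C^e\otimes Z^{\otimes k}$. Its kernel is invariant under all $\hat t(\lambda)$. The matrix $\Lambda(0|0)$ is invertible by (\ref{shift}). Hence $\Lambda(\lambda|x)$ is invertible over $H_k$ for small $\lambda$, and so is $\hat t(\lambda)$ for small $\lambda\neq0$. On a small circle around the origin we have
\begin{equation}
\frac1{2\pi i}\oint\lambda^p\;\hat t(\lambda)^{-1}\frac{d\hat t(\lambda)}{d\lambda}\,d\lambda=\sum_{j=1}^ky_j^p .
\label{contour}
\end{equation}
The kernel is thus invariant under multiplication by all of $H_k$. If it were non-zero, it would contain a non-zero element proportional to the top class.

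For $f=(x_1\cdots x_m)^k$, however, the bracket in (\ref{Psi}) vanishes to order $km$. Only the product of all the $\partial_i$ can contribute, acting on $f\,\Phi_\alpha(0)\otimes w$. The operator $\partial_{c+k-1}\cdots\partial_c$ sends $\theta_c^k$ to $1$ and does not involve $\theta_1,\dots,\theta_{c-1}$. Using this for $c=m,\dots,1$ we get
\begin{equation}
\Psi[(x_1\cdots x_m)^k,\alpha,w]=\Phi_\alpha(0)\otimes w .
\end{equation}
Since the $\Phi_\alpha(0)$ are independent, the kernel is zero.

A count of dimensions now proves completeness. With the second choice of $\Phi_\alpha$, the states $\Psi[s_\nu,\alpha,w]$, with $w$ in a basis of $Z^{\otimes k}$, form a basis of the whole sector (\ref{sector}). With the first choice they form, by (\ref{char}), a basis of the root space of $\lambda^k\Lambda$. That root space consists of $(N-r)^k$ copies of $H_k$, on which $T_L(\lambda)$ is multiplication by $\prod_j(\lambda-y_j)$ times the Bethe eigenvalue (\ref{BA}). By (\ref{contour}), the algebra generated there by the transfer matrices is exactly $H_k$.

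\section{Jordan decomposition for $SU(N)$ model}

We return to arbitrary $n$ and $K$, and fix an eigenvalue $t=\lambda^k\Lambda$ with $m\geq1$. We assume that $\Lambda$ is a semisimple eigenvalue of $T_m(\lambda;S)$, and denote its eigenspace by $E\subset W^{\otimes m}$. Appendix B shows that this always holds when the non-zero eigenvalues of $G$ have equal moduli. It also holds for generic values of these eigenvalues, whatever their multiplicities.

Our first step is to reduce the problem to the graded space $M=E\otimes F_k\otimes Z^{\otimes k}$. Choose $\lambda_0$ at which distinct eigenvalues take distinct values. Choose also a polynomial $p$ equal to $1$ at $t(\lambda_0)$ and to $0$ at the other eigenvalues, in each case to order $N^L$. Then $\Pi=p(T_L(\lambda_0))$ is the projector on the root space of $t$. By (\ref{graded}) it does not lower the height, and its height preserving part is the spectral projector $\Pi_0$ of $T^{(0)}$ on $M$.

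The map $\Pi_0\Pi:M\to M$ is the identity plus height raising terms, so it is invertible. As the dimensions agree by (\ref{char}), $\Pi$ maps $M$ bijectively onto the root space. In these coordinates $T_L(\lambda)-t(\lambda)$ becomes
\begin{equation}
\cN=(\Pi_0\Pi)^{-1}\,\Pi_0\left[T_L(\lambda)-t(\lambda)\right]\Pi=\cN_1+\dots,
\qquad \cN_1=\Pi_0T^{(1)}\Pi_0 .
\label{N}
\end{equation}
Here we used $\Pi_0[T^{(0)}-t]=0$, which is the semisimplicity assumption. The omitted terms raise the height by at least two.

The rules given below (\ref{h}) show that three kinds of terms make up $T^{(1)}$. To describe them, let $U^S_J$ be the operators of (\ref{expand}) for the chain of length $m$ with twist $S$, and define
\begin{equation}
R_c=\sum_{J\ni c}\lambda^{m-|J|}\,U^S_J,\qquad \tau=T_m(0;S),\qquad \kappa=T_k(0;K).
\end{equation}
In the first kind, $J$ contains only particles and $n$ acts at the seam. These terms give $\lambda^kT_m(\lambda;n)$ on $W^{\otimes m}$.

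In the second kind, $J$ contains a single vacancy at a site $i<L$ together with a particle at $i+1$, say the $c$-th one. The vacancy moves to $i+1$ and the order of the vacancies is unchanged. The particles of $J$ are shifted cyclically with $S$ acting at the seam, so the operator on $W^{\otimes m}$ is $\lambda^{k-1}R_c$.

In the third kind, the single vacancy is at $L$ and $J$ contains a particle at site $1$. The last vacancy becomes the first and is multiplied by $K$, which is the action of $\kappa$. The last particle of $J$ arrives at site $L$ without crossing the seam. Comparing with (\ref{shift}), we see that the operator on $W^{\otimes m}$ is $\lambda^{k-1}\tau^{-1}R_1$.

The $R_c$ are non-trivial many-body operators, but their projections on $E$ can be computed. Extend a product state by $v_{j-m}=Sv_j$. Then $\tau$ is the unit translation, and $U_J^S$ advances each vector of the periodic set $J+m\mathbb Z$ to the next site of that set. This gives the first of the relations
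\begin{equation}
\tau R_c\tau^{-1}=R_{c+1},\qquad
\sum_{c=1}^mR_c=\Big(m-\lambda\frac d{d\lambda}\Big)T_m(\lambda;S),
\end{equation}
and the second follows because each $J$ is counted $|J|$ times. Since $\tau$ commutes with $\Pi_0$ and equals the scalar $\Lambda(0)$ on $E$, all the $R_c$ have the same projection. It is the scalar $\Lambda-\lambda\Lambda'/m$, even if $E$ is degenerate. We arrive at
\begin{equation}
\cN_1=\lambda^k\,Y(\lambda)\otimes1+\gamma(\lambda)\,1\otimes X,\qquad
\gamma(\lambda)=\lambda^{k-1}\Big[\Lambda(\lambda)-\frac{\lambda}{m}\Lambda'(\lambda)\Big],
\label{N1}
\end{equation}
where the second term is absent for $k=0$. The operator $Y(\lambda)$ is the projection of $T_m(\lambda;n)$ on $E$, and $X$ acts on $F_k\otimes Z^{\otimes k}$ by
\begin{equation}
X=X_0\otimes1+\Lambda(0)^{-1}X_1\otimes\kappa ,
\label{X}
\end{equation}
with $X_1$ moving a vacancy from $L$ to $1$ when $1\notin I$. The polynomial $\gamma$ is non-zero because $\Lambda(0)\neq0$. As a check, in the case $e=1$ the linear term of $\hat t(\lambda)$ in (\ref{action}) equals $\gamma(\lambda)\sum_ix_i$ in $H_k$.

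The matrices $n$ and $\omega$ are two generators of an $sl_2$ algebra on $W$ that commutes with $S$. Its global action commutes with $T_m(\lambda;S)$ and preserves $E$. We denote the character of this representation by $\chi_E(q)=\Tr_E\,q^{\sum_i\omega_i}$, and the dimension of its largest multiplet by $\rho$. By (\ref{expand}),
\[
Y(\lambda)=\lambda^{m-1}\sum_in_i+O(\lambda^{m-2})\qquad(\lambda\to\infty).
\]
In the terminology of Appendix A, $Y(\lambda)$ is therefore centred for all but finitely many $\lambda$.

If $K=0$ then $X=X_0\otimes1$ is centred as well, and so is the sum (\ref{N1}). Appendix A now gives the number $c_\ell$ of Jordan blocks of size $\ell$ on the root space of $\lambda^k\Lambda$. For all but finitely many $\lambda$,
\begin{equation}
\sum_{\ell\geq1}c_\ell\,[\ell]=(N-r)^k\,\chi_E(q)\,\frac{[L]!}{[k]!\,[L-k]!}\,.
\label{jordan}
\end{equation}
For diagonalizable $G$ we have $Y=0$ and $\chi_E=\dim E$, and (\ref{jordan}) holds whenever $\gamma(\lambda)\neq0$. For $0<k<L$ this condition is also necessary. At a zero of $\gamma$ the operator $\cN$ raises the height by at least two, so that $\cN^{km}=0$.

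If $K\neq0$ the vacancies can wind around the ring, and the blocks become much longer. Let $d$ be the size of the largest Jordan block of $K$. The extreme heights in $F_k\otimes Z^{\otimes k}$ differ by $\Delta=km+(d-1)kL$, and those in $E$ differ by $\rho-1$. It follows that $\cN^{\Delta+\rho}=0$ and
\begin{equation}
\cN^{\Delta+\rho-1}=\binom{\Delta+\rho-1}{\Delta}\,(\lambda^kY)^{\rho-1}\otimes(\gamma X)^{\Delta}.
\end{equation}

To see that $X^\Delta\neq0$, choose $w\in Z$ with $K^{d-1}w\neq0$. Consider the sequences of $\Delta$ moves that lead from $I=\{1,\dots,k\}$ to $I=\{m+1,\dots,L\}$. The sum of the positions increases by $km$, so each sequence crosses the seam exactly $k(d-1)$ times. Since $\kappa^k=K^{\otimes k}$, all of them send $w^{\otimes k}$ to the same non-zero vector
\[
\Lambda(0)^{-k(d-1)}\,(K^{d-1}w)^{\otimes k},
\]
and no cancellation can occur. At least one sequence exists. As $m\geq1$, the cluster of vacancies can be advanced by one site in $k$ moves, starting from its front, and we repeat this $m+(d-1)L$ times.

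For all but finitely many $\lambda$, the largest Jordan block of the eigenvalue $\lambda^k\Lambda$ with $k<L$ therefore has size
\begin{equation}
\ell_{\max}=k(L-k)+(d-1)kL+\rho .
\label{largest}
\end{equation}
When $G'$ is diagonalizable, $\rho=1$ and it is enough that $\gamma(\lambda)\neq0$.

In two further sectors all the blocks can be found for any $K$. For $k=1$, each block of $K$ of size $d_j$ gives a centred string of $X$ of length $Ld_j$. Thus (\ref{jordan}) holds with $N-r$ replaced by $\Tr_Zq^{L\omega}$. For $k=L$, which was excluded so far, the operator $T_L(\lambda)-\lambda^L\Tr G$ equals $T_L(\lambda;K)$. It raises $\sum_i\omega_i$ by one, and its coefficient of $\lambda^{L-1}$ is $\sum_iK_i$. By Appendix A it has the Jordan form of $\sum_iK_i$ for all but finitely many $\lambda$, with largest block $(d-1)L+1$. This settles the nilpotent twists. Together with (\ref{largest}) it gives the minimal polynomial of $T_L(\lambda)$ at generic $\lambda$, whenever the chains with twist $S$ are diagonalizable.

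The same calculation describes the approach to the singular manifold. Take $G_\epsilon=S\oplus\epsilon K$, where $K$ is now any matrix on $Z$, and let $0<k<L$. We put $\epsilon=\delta^L$ and conjugate the transfer matrix by $\delta^{\sum_{i\in I}i}$. Each vacancy in $J$ then contributes $\delta$ raised to the distance it travels around the ring. The transfer matrix becomes $T^{(0)}+\delta\,T^{(1)}+O(\delta^2)$, with $T^{(1)}$ as above and $n=0$.

We repeat the reduction (\ref{N}) with the spectral projector that continues $\Pi_0$ analytically in $\delta$. This gives the operator $t+\delta\gamma X+O(\delta^2)$ on $M$. After bringing $\kappa$ to triangular form, each of its eigenvalues $\xi$ yields a diagonal block $X_0+\xi\Lambda(0)^{-1}X_1$ of $X$. On the exterior power $F_k$ this is the free fermion operator defined by $e_i\to e_{i+1}$ and $e_L\to(-1)^{k-1}\xi\Lambda(0)^{-1}e_1$. The levels that tend to $\lambda^k\Lambda$ are consequently
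\begin{equation}
\lambda^k\Lambda(\lambda)+\epsilon^{1/L}\,\gamma(\lambda)\sum_{j=1}^kz_j+o(\epsilon^{1/L}),
\qquad z_j^L=(-1)^{k-1}\frac{\xi}{\Lambda(0)},
\label{puiseux}
\end{equation}
where $\{z_j\}$ runs over all choices of $k$ among the $L$ roots. Such sums of roots are well known from the quantum cohomology of the Grassmannian \cite{ST}.

By continuity, every limit point of normalized eigenstates of these levels is an eigenstate at $\epsilon=0$, and so it is a combination of the states (\ref{states}). If $r=N-1$ and $S$ has distinct eigenvalues, (\ref{nonder}) leaves only one possibility. The eigenstates of all the $\binom Lk$ levels (\ref{puiseux}) then converge in direction to the single vector $\Phi\otimes w^{\otimes k}$, with $w\in\ker G$.

For $N=2$ this can be phrased in the notation of \cite{RMG}, where $g^{(\pm)}$ are the twist eigenvalues and $n_\pm$ are the numbers of Bethe roots over the two pseudovacua. The coefficient of $\lambda^{L-1}$ is $\sum_iG_i$ in (\ref{expand}), and it is $(L-n_\pm)g^{(\pm)}+n_\pm g^{(\mp)}$ in their eigenvalue formula. As $g^{(-)}\to0$, the Bethe states that collapse onto the product state with $k$ vacancies are therefore precisely those with $n_+=k$ or $n_-=L-k$. For $L=2$ and $k=1$, Eq.~(\ref{puiseux}) reproduces their exact splitting $\pm\sqrt{g^{(+)}g^{(-)}}$.

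\section{Concluding remarks}

We have shown that the homogeneous $SU(N)$ vertex model with a singular twist is governed by a tower of shorter chains with a non-singular one. The results for the spectrum, the eigenstates and their degeneracy hold for every boundary matrix. The basis of generalized Bethe states requires only that $G$ and $G^2$ have the same rank. The Jordan form (\ref{jordan}) applies in particular to a dense open set of the matrices of each given rank. It depends on the Bethe state of the shorter chain only through its symmetry multiplet.

Two cases are not fully resolved. When $K\neq0$ and $2\leq k\leq L-1$, we have found only the largest Jordan block. The height alone cannot give the others by a formula like (\ref{jordan}). For $N=3$, $r=1$, $d=2$, $L=4$ and $k=2$, the numbers of states at successive heights begin with $1,1,2,1,3$, which is impossible in a representation of $sl_2$. The second case is that of the exceptional points of the shorter chain. There Eq.~(\ref{action}) remains exact for $K=0$, but we have not extracted the block sizes from it.

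It would also be interesting to apply the method to the supersymmetric and trigonometric models, and to singular twists of the $O(N)$ and $Sp(2N)$ chains. In the latter the vacancies can be created in pairs, and a different height function will be needed.

\section*{Appendix A: Jordan blocks of graded operators}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Let $M=\bigoplus_hM_h$ be a finite dimensional space graded by $h\in\frac12\mathbb Z$, and let $\cN_1$ raise $h$ by one. We call $\cN_1$ \emph{centred} if $\cN_1^{2j}:M_{-j}\to M_j$ is bijective for every $j\geq0$. This is the usual Lefschetz condition. It implies
\[
M_{-j}=\cN_1M_{-j-1}\oplus\big(M_{-j}\cap\ker\cN_1^{2j+1}\big),
\]
so $M$ has a basis of Jordan strings, each running from some height $-j$ to $j$. Equivalently, $\cN_1$ is the raising operator of a representation of $sl_2$ with third component $h$. Its numbers $c_\ell$ of blocks then satisfy $\sum_\ell c_\ell[\ell]=\Tr q^h$.

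Two consequences are used in the text. A sum of centred operators acting on the two factors of a tensor product is centred. Next, suppose that $\cN_1(\lambda)$ is polynomial in $\lambda$ and that $\lambda^{-p}\cN_1(\lambda)$ has a centred limit as $\lambda\to\infty$. Then the determinants of the maps $\cN_1^{2j}$ are non-zero polynomials, so $\cN_1(\lambda)$ is centred for all but finitely many $\lambda$.

Now let $\cN=\cN_1+\cN_2+\dots$, where $\cN_j$ raises $h$ by $j$ and $\cN_1$ is centred. We claim that $\cN$ and $\cN_1$ have the same Jordan form. Since $\epsilon^{-1}\epsilon^{h}\cN\epsilon^{-h}\to\cN_1$ as $\epsilon\to0^+$, we have $\operatorname{rank}\cN^p\geq\operatorname{rank}\cN_1^p$ for every $p$. On the other hand, $\cN^p$ maps the heights $h\geq-p/2$ into the heights $h\geq p/2$, so
\begin{equation}
\operatorname{rank}\cN^p\leq\sum_{h<-p/2}\dim M_h+\sum_{h\geq p/2}\dim M_h .
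\label{rank}
\end{equation}
A centred string of length $\ell$ has exactly $\min(\ell,p)$ vectors with $-p/2\leq h<p/2$. The right-hand side of (\ref{rank}) is therefore $\sum_\ell c_\ell\max(\ell-p,0)$, which is the rank of $\cN_1^p$. The ranks of all powers agree, and this proves the claim.

\section*{Appendix B: Diagonalizability of the shorter chains}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

Here we justify the assumption of section 4 by a standard normality argument. If the eigenvalues of $S$ have equal moduli, we may take $S$ unitary after a rescaling and a change of basis. Let $\cM(\lambda)=S_{\A}\cL_{\A m}(\lambda)\cdots\cL_{\A1}(\lambda)$, with auxiliary space $W$. From $\cL(\mu)\cL(-\mu)=1-\mu^2$ we obtain
\begin{equation}
T_m(\bar\mu;S)^\dagger=(1-\mu^2)^m\,\Tr_{\A}\cM(-\mu)^{-1}.
\end{equation}
Put $A=\cM(\lambda)$, $B=\cM(\mu)^{-1}$ and $z=\lambda-\mu$. On two auxiliary spaces the Yang--Baxter algebra reads
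\begin{equation}
B_2\,(z+P_{12})\,A_1=A_1\,(z+P_{12})\,B_2 .
\end{equation}
Multiplying by $P_{12}$ and tracing over both spaces gives $(z+r)\Tr(BA)=(z+r)\Tr(AB)$. Tracing without this factor gives
\[
z\Tr B\,\Tr A+\Tr(BA)=z\Tr A\,\Tr B+\Tr(AB).
\]
Hence $\Tr A$ and $\Tr B$ commute for generic $\lambda$ and $\mu$. The coefficients of $T_m(\lambda;S)$ are thus commuting normal operators, and every eigenvalue is semisimple.

Next fix the multiplicities of the $p$ distinct eigenvalues of $S$, and let their values vary in $(\C^*)^p$. The values for which one invertible matrix diagonalizes all the coefficients form a constructible set, by Chevalley's theorem. This set contains the unit torus, which is Zariski dense. For each $m$ it therefore contains the complement of a proper algebraic subset.

\section*{Appendix C: The second Jordan block for $L=4$}
\setcounter{equation}{0}
\renewcommand{\theequation}{C.\arabic{equation}}

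Take $G=\mathrm{diag}(1,0)$, $L=4$ and $k=2$, with $a=\lambda+1$ and $b=\lambda$. In the basis $\ket{12},\ket{13},\ket{14},\ket{23},\ket{24},\ket{34}$, the expansion (\ref{expand}) gives
\begin{equation}
T_4(\lambda)-a^2b^2=
\begin{pmatrix}
0&0&0&0&0&0\\
ab&0&0&0&0&0\\
b^2&ab&0&0&0&0\\
a^2&ab&0&0&0&0\\
ab&1&ab&ab&0&0\\
0&ab&b^2&a^2&ab&0
\end{pmatrix}.
\end{equation}
The fourth power of this matrix sends $\ket{12}$ to $2a^4b^4\ket{34}$. Its kernel contains the product state $\ket{34}$ and also the vector
\begin{equation}
\lambda(\lambda+1)\big(\ket{14}-\ket{23}\big)+(2\lambda+1)\ket{24}.
\end{equation}
For $\lambda\neq0,-1$ the blocks therefore have sizes $5$ and $1$, in agreement with (\ref{jordan2}).

\end{document}
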